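\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype,xcolor}
\usepackage[colorlinks=true,linkcolor=blue!50!black,citecolor=blue!50!black,urlcolor=blue!50!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\softO}{\widetilde O}
\newcommand{\eps}{\varepsilon}
\newcommand{\cc}{\circledast}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\title{Approximate Hamming Convolution via Small Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a pattern of length $N$ and a text of length $2N$, we approximate
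the Hamming distances of all alignments within a factor $1\pm\eps$.
We reduce this task to $N^{o(1)}$ exact instances of the same length over
$O(1+\eps^{-2}/N)$ letters. A deterministic reduction needs $O(1/\eps)$
letters. For $\eps=N^{-a}$ with fixed $a\le1$, we obtain
\[
 \text{randomized time }\softO\bigl(N^{2a-\delta(2a-1)}\bigr)
 \quad\text{and deterministic time }\softO\bigl(N^{1+a-\delta(a)}\bigr)
\]
for $a>1/2$ and $a>0$, respectively. Here
$\delta(\kappa)=\Omega(\kappa^5/\log^2(2/\kappa))$, and $\softO$ hides a
factor $N^{o(1)}$. This is polynomially faster than the randomized
$\softO(N+\eps^{-2})$ algorithm of Uzna\'nski~\cite{Uzn26c} and the
deterministic $\softO(N/\eps)$ algorithm of Fischer, Jin, and
Xu~\cite{FJX25}. In both models, we improve the published running time at
every accuracy where it lies strictly between near-linear time and the
time for exact computation.
\end{abstract}

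\section{Introduction and results}
\label{sec:intro}

Let $P$ be a pattern of length $N$ and $T$ a text of length $2N$, whose
letters are integers bounded by $N^{O(1)}$. Put $[n]=\{0,\ldots,n-1\}$.
The \emph{text-to-pattern Hamming distances} are the numbers
\begin{equation}
 S[i]=\bigl|\{j\in[N]:P[j]\ne T[i+j]\}\bigr|,\qquad 0\le i\le N.
 \label{eq:distances}
\end{equation}
A \emph{$(1\pm\eps)$-approximation} assigns to every $i$ a value between
$(1-\eps)S[i]$ and $(1+\eps)S[i]$. Success probabilities always refer to
the whole array. A longer text can be covered by overlapping pieces of
length $2N$, which are then treated separately.

Time is measured on a RAM with words of $\Theta(\log N)$ bits, and $N$ is
assumed large. The notation $\softO$ hides a factor $N^{o(1)}$, and $\log$
is the binary logarithm. The accuracy is $\eps=N^{-a}$ for a constant
$0<a\le1$. For larger $a$, rounding an approximation gives the exact
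distances. The best known approximation algorithms take time
$\softO(N+\eps^{-2})$ with randomization and $\softO(N/\eps)$ without it.
We show that neither $\eps^{-2}$ nor $N/\eps$ is optimal.

\subsection{Main result}

For a sufficiently small absolute constant $c_0>0$, define
\[
 \delta(\kappa)=\frac{c_0\,\kappa^5}{\log^2(2/\kappa)},
 \qquad 0<\kappa\le1 .
\]

\begin{theorem}
\label{thm:main}
Let $\eps=N^{-a}$ for a fixed $0<a\le1$. A $(1\pm\eps)$-approximation of
\eqref{eq:distances} can be computed
\begin{enumerate}
\item[(i)] with probability at least $1-N^{-10}$ in time
$\softO(N^{2a-\delta(2a-1)})$, if $a>1/2$;
\item[(ii)] deterministically in time $\softO(N^{1+a-\delta(a)})$.
\end{enumerate}
\end{theorem}

The main step trades accuracy for alphabet size. A \emph{$K$-call} is an
exact computation of \eqref{eq:distances} for a pattern of length $N$ and
a text of length $2N$ that together use at most $K+2$ letters.

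\begin{theorem}
\label{thm:reduction}
Let $\eps=N^{-a}$ for a fixed $0<a\le1$. Using $\softO(1)$ many $K$-calls
and $\softO(N)$ additional time, a $(1\pm\eps)$-approximation of
\eqref{eq:distances} can be computed
\begin{enumerate}
\item[(i)] with probability at least $1-N^{-10}$, if
$K=\ceil{\eps^{-2}/N}$;
\item[(ii)] deterministically, if $K=\ceil{1/\eps}$.
\end{enumerate}
\end{theorem}

With one fast Fourier transform (FFT) per letter~\cite{FP74}, a $K$-call
takes $\softO(NK)$ time. This recovers both known bounds, including
near-linear randomized time for $a\le1/2$. Theorem~\ref{thm:main} follows
by answering the calls with the next theorem instead, for $\kappa=2a-1$
and for $\kappa=a$. It is a quantitative version of a result of Fischer,
Jin, Polak, and Uzna\'nski~\cite{FJPU26}.

\begin{theorem}
\label{thm:exact}
For fixed $0<\kappa\le1$ and $K=\ceil{N^\kappa}$, a $K$-call can be
answered deterministically in time $\softO(N^{1+\kappa-\delta(\kappa)})$.
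\end{theorem}

The randomized reduction hashes the letters into about $K$ buckets, with
random signs and translations. This counts every true match exactly and
adds noise from pairs of distinct letters. The noise is too large only at
a few Fourier frequencies. There we split the buckets repeatedly and
subtract the pairs that each split separates. Whenever the number of
buckets doubles, we can estimate the correction from half as many
positions. Every correction therefore fits into the same small alphabet.

\subsection{Improvement range}

Let $3/2-\delta_0$, with $\delta_0>0$, be the exponent of the
deterministic exact algorithm of~\cite{FJPU26}. The best published
exponents are
\[
 \min\bigl\{\max\{1,2a\},\,3/2-\delta_0\bigr\}
 \qquad\text{and}\qquad
 \min\bigl\{1+a,\,3/2-\delta_0\bigr\}
\]
for randomized and deterministic approximation, respectively.
Theorem~\ref{thm:main} lowers the first for all
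$1/2<a\le3/4-\delta_0/2$, and the second for all $0<a\le1/2-\delta_0$.
To the left of these ranges the known exponent is $1$, which is optimal.
To the right, the best published method is to compute the distances
exactly. Our savings are numerically very small, and we have not tried to
optimize $c_0$.

Theorem~\ref{thm:reduction} uses no matrix multiplication.
Theorem~\ref{thm:exact} uses the bound
\begin{equation}
 \omega(\ell)\le1+\ell+\frac1{4\ell}\qquad(\ell\ge1/2)
 \label{eq:matrix}
\end{equation}
of~\cite[Corollary~1.2]{Uzn26a}, where $\omega(\ell)$ is the exponent of
an $n\times n^\ell\times n$ matrix product over the rationals.

\subsection{Previous work and the scope of the comparison}

Karloff~\cite{Kar93} gave a deterministic $\softO(N/\eps^2)$ algorithm.
Kopelowitz and Porat~\cite{KP15,KP18} reached randomized time
$\softO(N/\eps)$. Their second algorithm is a randomized reduction to
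$O(1/\eps)$ letters. Theorem~\ref{thm:reduction} attains that alphabet
size deterministically, and with randomization it divides the size by up
to $\eps N$. Chan, Jin, Vassilevska Williams, and Xu~\cite{CJVX23} made the
dependence on $1/\eps$ sublinear, and Fischer, Kirkpatrick, and
Nakos~\cite{FKN26} obtained $\softO(N\eps^{-2/3})$. The deterministic
record $\softO(N/\eps)$ is due to Fischer, Jin, and Xu~\cite{FJX25}. Its
dependence on $\eps$ is described in~\cite{FKN26} as a natural barrier.

Near-linear randomized time for small $a>0$ was first achieved by Chan,
Golan, Kociumaka, Kopelowitz, and Porat~\cite{CGKKP20}.
Uzna\'nski~\cite[Theorem~1.1]{Uzn26b} proved the bound
$\softO(N^{\omega(4a)/2})$, which is near-linear for $a\le1/8$. He then
improved it to $\softO(N+\eps^{-2})$~\cite[Theorem~1.1]{Uzn26c}. For
$a\le3/4$, this last bound is at least as good as all the earlier ones.

We use the reduction to sparse inputs from~\cite{Uzn26c} as a black box.
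Section~\ref{sec:random} also borrows three tools from that paper:
opposite random translations, estimates of the energy at each frequency,
and sampling along arithmetic progressions. For $a>1/2$, the algorithm
there averages about $\eps^{-2}/N$ or more estimates, each of which reads
the whole sparse input. Our nested buckets avoid this repetition. They
form a telescoping estimator of the kind used in multilevel Monte
Carlo~\cite{Gil08}. Section~\ref{sec:det} takes minima of overestimates,
as in the count-min sketch~\cite{CM05}, and builds its moduli one small
prime at a time, as in~\cite{FKP24,FJX25}.

For exact distances, the exponent $3/2$ of Abrahamson~\cite{Abr87} was
first lowered in~\cite{FJPU26}. Theorem~1.2 of that paper already implies
our Theorem~\ref{thm:exact} with an unspecified positive
$\delta(\kappa)$. Section~\ref{sec:exact} follows their algorithm, but
uses a different decomposition of the Fourier matrix into a sparse part
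and a low-rank part. This makes the saving polynomial in $\kappa$ and
removes the need to simulate carries. The decomposition adapts the
concentration arguments of~\cite{AW17,Alm21,Kiv21}. Like Dvir and
Liu~\cite{DL20}, we work modulo a product of many primes. Short
factorizations into block unitriangular matrices, which we also use, are
known in much greater generality~\cite{Urs23}.

Let $h(a)$ and $h_{\mathrm{det}}(a)$ be the optimal randomized and
deterministic exponents for approximation. Let $e(\kappa)$ be the optimal
deterministic exponent for exact distances over $O(N^\kappa)$ letters.
Theorem~\ref{thm:reduction} says that
\[
 h(a)\le e\bigl(\max\{0,2a-1\}\bigr),\qquad h_{\mathrm{det}}(a)\le e(a),
\]
so future progress on the exact problem transfers without loss. We do not
prove a converse. For random strings over $K\ge2$ letters, the standard
deviation of $S[i]$ is $\Theta(\sqrt{N/K})$, which is the permitted error
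when $K=\eps^{-2}/N$. This suggests that our alphabet size is the right
one, but it is not a lower bound. In particular, we leave open whether
time $\softO(N+\sqrt N/\eps)$ is possible. That would match the
$k$-mismatch bound of~\cite{GU18} at $k=1/\eps$.

\section{Alignments as colored convolutions}
\label{sec:colored}

A \emph{colored array} of \emph{length} $n$ is a family $x=(x_c)$ of
integer vectors indexed by $[n]$, one for each \emph{color} $c$. We store
it as a list of nonzero entries. Its \emph{size} $|x|$ is the number of
these entries, and each has $O(\log N)$ bits. Several colors may occupy
the same position. The array is \emph{binary} if all entries are $0$ or
$1$. The \emph{colored convolution} of two arrays is
\[
 x\cc y=\sum_c x_c*y_c,\qquad
 (x_c*y_c)(i)=\sum_j x_c(j)\,y_c(i-j).
\]
Its \emph{volume} is the length times the number of colors.

The following known lemma converts relative error for distances into
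additive error for a colored convolution.

\begin{lemma}[{\cite[Lemma~2.3]{Uzn26c}}]
\label{lem:marking}
Suppose we are given $k\ge1$ and a set $J$ of shifts with $S[i]\le k$ for
all $i\in J$. In deterministic time $\softO(N)$ one can find sets
$M_P\subseteq[N]$ and $M_T\subseteq[2N]$ of size $O(k\log^2N)$, and
numbers $b_i$, such that
\[
 S[i]=b_i-\bigl|\{j\in M_P:\ i+j\in M_T,\ P[j]=T[i+j]\}\bigr|
 \qquad(i\in J).
\]
\end{lemma}

In the opposite direction, a colored convolution can be computed by exact
matching. Its volume determines how many letters are needed.

\begin{lemma}[Packing]
\label{lem:packing}
A colored convolution of length and size $\softO(N)$ and volume
$\softO(NK)$ can be computed deterministically with $\softO(1)$ many
$K$-calls and $\softO(N)$ additional time.
\end{lemma}
\begin{proof}
Let $n$ be the length and $B$ the number of colors. Put $G=\ceil{B/K}$,
and rename the colors as pairs $(c,g)\in[K]\times[G]$. Form arrays with
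$K$ colors by writing $x_{(c,g)}$ at offset $2ng$ and $y_{(c,g)}$ at offset
$2n(G-1-g)$, both in color $c$. The product of groups $g$ and $g'$ lies in
the block of length $2n$ at offset $2n(G-1+g-g')$. Hence $x\cc y$ is the
block at offset $2n(G-1)$. The new length is $2nG=\softO(N)$.

Make the arrays binary by separating signs and binary digits. Let $L$ be
the power of two in $(N/2,N]$. Cut each array into $\softO(1)$ pieces of
length and size at most $L/4$, and treat every pair of pieces separately.
It now suffices to compute a cyclic colored convolution over $\Z_L$ for
binary arrays $x,y$ with $K$ colors and $1\le|x|,|y|\le L/4$.

An entry \emph{collides} if another entry of the same array has the same
position. If there are no collisions, one $K$-call suffices. Write the
letter $c$ at pattern position $j\in[L]$ if $x_c(-j\bmod L)=1$, and at
text position $j\in[2N]$ if $y_c(j\bmod L)=1$. Fill the rest of the
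pattern with one new letter and the rest of the text with another. The
number of matches at shift $i\in[L]$ is then $(x\cc y)(i)$.

In general, we rotate $x_c$ by $r_c$ and $y_c$ by $-r_c$, which leaves
$x\cc y$ unchanged. Let $C_j(x)$ count the ordered pairs of differently
colored entries of $x$ whose rotated positions agree modulo $2^j$. Put
\[
 \Phi_j=\frac{C_j(x)}{|x|^2}+\frac{C_j(y)}{|y|^2},
 \qquad\text{so that }\Phi_0\le2 .
\]
Suppose the lowest $j$ bits of all $r_c$ are fixed. We fix the next bit
one color at a time. A pair that agrees modulo $2^j$ agrees modulo
$2^{j+1}$ for exactly one of the two choices for its later color. Always
taking the choice that adds less to $\Phi_{j+1}$ thus gives
$\Phi_{j+1}\le\Phi_j/2$. With a counter for every residue modulo
$2^{j+1}$, one such round takes $O(L)$ time.

After $\log L$ rounds, the colliding entries form subarrays $x^\circ$ and
$y^\circ$ with $|x^\circ|\le2|x|^2/L$ and $|y^\circ|\le2|y|^2/L$. We have
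\[
 x\cc y=(x-x^\circ)\cc(y-y^\circ)+x^\circ\cc y+(x-x^\circ)\cc y^\circ .
\]
The first term takes one call. We compute the other two recursively,
stopping at empty arrays. The densities $2|x|/L$ and $2|y|/L$ start at no
more than $1/2$. Each recursive step replaces one of them by at most its
square and does not increase the other. An array is empty after
$\ceil{\log\log L}$ squarings. The binary recursion therefore has depth at
most $2\ceil{\log\log L}$ and makes $O(\log^2N)$ calls.
\end{proof}

\section{Estimating with nested buckets}
\label{sec:random}

\begin{proposition}
\label{prop:random}
Let $x,y$ be binary colored arrays of length $2N$ and size at most $s$,
where $1\le s\le2N$. Let $B\le N^{O(1)}$ be a positive integer. With
probability at least $1-N^{-11}$, one can estimate all coefficients of
$f=x\cc y$ with additive error
\[
 O\Bigl(s\sqrt{\log N/(NB)}\Bigr).
\]
This takes $O(\log^3N)$ colored convolutions of length and size $O(N)$ and
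volume $O(NB)$, and $\softO(N)$ additional time.
\end{proposition}

Choose a prime $U$ between $4N$ and $8N$, and regard all vectors as
functions on $\Z_U$. The convolution $f$ does not wrap around. For a
primitive complex $U$-th root of unity $\zeta$, write
$\widehat v(\xi)=\sum_zv(z)\zeta^{z\xi}$. Every vector that we transform
has polynomially bounded entries. Its transform and inverse transform can
therefore be computed to any inverse-polynomial precision in $\softO(N)$
time.

\paragraph{Energies.}
Define the energy of a frequency by
\[
 \mathcal E(\xi)=\sum_c\bigl(|\widehat{x_c}(\xi)|^2+|\widehat{y_c}(\xi)|^2\bigr).
\]
By Parseval's identity, $\sum_\xi\mathcal E(\xi)\le2Us$. Let $v$ be the sum
of all $x_c$ and all $y_c$ with independent random signs. Then
$|\widehat v(\xi)|^2$ has mean $\mathcal E(\xi)$ and second moment at most
$3\mathcal E(\xi)^2$. Medians of means over $O(\log N)$ such vectors
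estimate all energies within a factor $1\pm1/2$, with probability at least
$1-N^{-12}$. Double the estimates and add $3s/2$. Allowing for rounding
errors, we get numbers $\Gamma(\xi)$ with
\begin{equation}
 \Gamma(\xi)\ge\mathcal E(\xi)+s,\qquad \sum_\xi\Gamma(\xi)\le8Us .
 \label{eq:energy}
\end{equation}
The \emph{depth} of $\xi$ is $d(\xi)=\floor{\log(\Gamma(\xi)/s)}$. It lies
between $0$ and $d=\floor{\log(8U)}$.

\paragraph{Windows.}
For $1\le j\le d$, put $\ell_j=\ceil{U/2^j}$. The \emph{window} of level
$j$, step $\mu\ne0$ and offset $u$ is the function $w$ that equals
$U/\ell_j$ on $\{u+\mu z:z\in[\ell_j]\}$ and is zero elsewhere. With
$\gamma_j(\nu)=\ell_j^{-1}\sum_{z\in[\ell_j]}\zeta^{z\nu}$, the pointwise
product $wv$ has the transform
\[
 \widehat{wv}(\xi)=\sum_\nu\zeta^{u\nu}\gamma_j(\mu\nu)\,\widehat v(\xi-\nu).
\]
If $u$ is uniform, orthogonality of characters gives
\begin{equation}
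 \E\,\widehat{wv}(\xi)=\widehat v(\xi),\qquad
 \E\bigl|\widehat{wv}(\xi)-\widehat v(\xi)\bigr|^2
 =\sum_{\nu\ne0}|\gamma_j(\mu\nu)|^2\,|\widehat v(\xi-\nu)|^2 .
 \label{eq:window}
\end{equation}

We must use the same step on both sides, so that two windowed vectors have
a short convolution. We therefore select good steps in advance. Put
\[
 A_{j,\mu}(\xi)=\sum_{\nu\ne0}|\gamma_j(\mu\nu)|^2\,\Gamma(\xi-\nu).
\]
Parseval's identity gives $\sum_{\nu\ne0}|\gamma_j(\nu)|^2=U/\ell_j-1$.
For $\nu\ne0$ and a uniform step $\mu\ne0$, it follows that
$\E|\gamma_j(\mu\nu)|^2\le1/\ell_j$. By \eqref{eq:energy},
$\E A_{j,\mu}(\xi)\le8\cdot2^js$. Thus $A_{j,\mu}(\xi)\le16\cdot2^js$ with
probability at least $1/2$.

Draw $O(\log N)$ independent steps, and compute their arrays $A_{j,\mu}$ by
FFT. Let $\mu(j,\xi)$ be the drawn step with the least computed value at
level $j$ and frequency $\xi$. With probability at least $1-N^{-12}$,
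\begin{equation}
 A_{j,\mu(j,\xi)}(\xi)\le17\cdot2^js\qquad\text{for all $j$ and $\xi$.}
 \label{eq:steps}
\end{equation}
From now on, $\Gamma$ and the steps are fixed and satisfy
\eqref{eq:energy} and \eqref{eq:steps}.

\paragraph{The estimator.}
All the following choices are uniform and independent. Draw two offsets
$u,u'\in\Z_U$. For each color $c$, draw a sign $\sigma_c$, a translation
$r_c\in\Z_U$, a label in $[B]$, and $d$ bits. Write $c\sim_jc'$ if the two
colors have the same label and the same first $j$ bits. The classes of
$\sim_j$ are the \emph{buckets} of level $j$. Put
\[
 X_c(z)=x_c(z-r_c),\qquad Y_c(z)=y_c(z+r_c),
\]
so that $X_c*Y_c=x_c*y_c$. For functions $w,w'$ on $\Z_U$, define
\[
 R_j(w,w')=\sum_{c\sim_jc'}\sigma_c\sigma_{c'}\,(wX_c)*(w'Y_{c'}),
\]
where the sum is over ordered pairs and includes $c=c'$. For a level
$j\ge1$ and a drawn step $\mu$, let $w,w'$ be the corresponding windows
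with offsets $u,u'$, and put
\[
 D_{j,\mu}=R_{j-1}(w,w')-R_j(w,w').
\]
This difference contains exactly the pairs of colors that are first
separated at level $j$. Our estimate $g$ of $f$ is given by
\begin{equation}
 \widehat g(\xi)=\widehat{R_0(1,1)}(\xi)
 -\sum_{j=1}^{d(\xi)}\widehat{D_{j,\mu(j,\xi)}}(\xi).
 \label{eq:estimator}
\end{equation}

\begin{lemma}
\label{lem:variance}
Every $i\in\Z_U$ satisfies $\E|g(i)-f(i)|^2=O(s^2\log N/(NB))$.
\end{lemma}
\begin{proof}
The pairs with $c=c'$ contribute $f$ to $R_0(1,1)$ and cancel in every
$D_{j,\mu}$. Hence $g-f=\sum_{c\ne c'}\sigma_c\sigma_{c'}e_{cc'}$, where
\[
 \widehat{e_{cc'}}(\xi)=
 \begin{cases}
 0&\text{if }c\not\sim_0c',\\[2pt]
 \widehat{X_c}(\xi)\widehat{Y_{c'}}(\xi)
   &\text{if }c\sim_{d(\xi)}c',\\[2pt]
 \widehat{X_c}(\xi)\widehat{Y_{c'}}(\xi)
  -\widehat{wX_c}(\xi)\,\widehat{w'Y_{c'}}(\xi)&\text{otherwise.}
 \end{cases}
\]
In the third case, the colors are first separated at some level
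$1\le j\le d(\xi)$, and $w,w'$ have level $j$ and step $\mu(j,\xi)$.

The vectors $e_{cc'}$ do not depend on the signs. The products
$\sigma_c\sigma_{c'}$ are orthonormal over unordered pairs, so
$\E|g(i)-f(i)|^2\le2\sum_{c\ne c'}\E|e_{cc'}(i)|^2$. Adding the same
element to $r_c$ and $u$ preserves the distribution of the random choices.
It translates $X_c$ and every $wX_c$, and it does not affect $Y_{c'}$ or
$w'$. It therefore translates $e_{cc'}$. Thus $\E|e_{cc'}(i)|^2$ does not
depend on $i$, and Parseval's identity gives
\begin{equation}
 \E|g(i)-f(i)|^2\le\frac2{U^2}\sum_\xi\sum_{c\ne c'}
 \E\bigl|\widehat{e_{cc'}}(\xi)\bigr|^2 .
 \label{eq:parseval}
\end{equation}

Fix $\xi$. Translations do not change the absolute values of Fourier
coefficients. The second case has probability $1/(B2^{d(\xi)})$ for each
pair, so its contribution to the inner sum is at most
\[
 \frac{\Gamma(\xi)^2}{B2^{d(\xi)}}\le\frac{2s\,\Gamma(\xi)}B .
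\]
The third case occurs at level $j$ with probability $1/(B2^j)$. Let $n_c$
and $n'_{c'}$ be the variances in \eqref{eq:window} for $v=x_c$ and
$v=y_{c'}$, with step $\mu(j,\xi)$. Since $u$ and $u'$ are independent,
the conditional second moment of $\widehat{e_{cc'}}(\xi)$ is
\[
 |\widehat{x_c}(\xi)|^2n'_{c'}+n_c|\widehat{y_{c'}}(\xi)|^2+n_cn'_{c'} .
\]
Both $\sum_cn_c$ and $\sum_{c'}n'_{c'}$ are at most $17\cdot2^js$ by
\eqref{eq:steps}. Also $2^js\le\Gamma(\xi)$, because $j\le d(\xi)$. The
sum of these moments over all pairs is therefore $O(2^js\,\Gamma(\xi))$,
and level $j$ contributes $O(s\,\Gamma(\xi)/B)$.

There are $O(\log N)$ levels. Summing over $\xi$ with \eqref{eq:energy}
bounds the right side of \eqref{eq:parseval} by $O(s^2\log N/(UB))$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:random}]
Consider $R_j(w,w')$ for windows of level $j$ and step $\mu$. On the first
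side, keep the entries at positions $u+\mu z$ with $z\in[\ell_j]$, and
move each to position $z$. Do the same on the second side with $u'$.
Multiply the entries by their signs and add up the colors in each bucket.
The resulting integer arrays have size at most $s$, length $\ell_j$, and
at most $B2^j$ colors. Their volume is at most
\[
 B2^j\ell_j\le B(U+2^j)\le9BU .
\]
To obtain $R_j(w,w')$, multiply coefficient $z$ of their colored
convolution by $(U/\ell_j)^2$ and add it at position $u+u'+\mu z$. The
vectors $R_{j-1}(w,w')$ and $R_0(1,1)$ are computed in the same way, within
the same volume bound.

There are $O(\log^2N)$ pairs $(j,\mu)$, so $O(\log^2N)$ colored
convolutions and FFTs evaluate \eqref{eq:estimator} and give $g$. By
Lemma~\ref{lem:variance} and Markov's inequality, each $g(i)$ has the
stated accuracy with probability at least $3/4$. Draw $O(\log N)$
independent copies of $g$, and return the medians of their real parts. The
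total failure probability, including that of \eqref{eq:energy} and
\eqref{eq:steps}, is at most $N^{-11}$.
\end{proof}

\section{Estimating without randomness}
\label{sec:det}

For a nonnegative integer vector $f$ on $[n]$ and a modulus $m$, define
the \emph{fold}
\[
 f_m(i)=\sum_{i'\equiv i\ (\mathrm{mod}\ m)}f(i'),\qquad i\in[n].
\]
Every fold overestimates $f$. We want a few small moduli such that each
coefficient is nearly correct in one of the folds. The difficulty is to
find them without knowing $f$.

\begin{lemma}
\label{lem:folds}
Let $D\ge1$. A deterministic algorithm that sees $f$ only through its
folds can find $g$ with $f\le g\le f+\|f\|_1/D$ in every coordinate. It
requests $n^{o(1)}$ folds, all with moduli at most $Dn^{o(1)}$, and takes
$n^{1+o(1)}$ additional time.
\end{lemma}
\begin{proof}
If $D\ge n$, request $f_n=f$. Otherwise put
$R=\lceil2^{\sqrt{\log n}}\rceil$, and let $\mathcal P$ consist of the
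first $4R\ceil{\log n}$ primes. We construct sets $\mathcal M_j$ of
products of $j$ primes from $\mathcal P$, with repetitions allowed, such
that
\begin{equation}
 \min_{m\in\mathcal M_j}f_m(i)\le f(i)+\|f\|_1/R^j\qquad(i\in[n]).
 \label{eq:invariant}
\end{equation}
Start with $\mathcal M_0=\{1\}$. The fold $f_1$ also reveals $\|f\|_1$.

Given $\mathcal M_j$, request $f_{mp}$ for all $m\in\mathcal M_j$ and
$p\in\mathcal P$. Put
\[
 g_p(i)=\min_{m\in\mathcal M_j}f_{mp}(i),\qquad
 g_*(i)=\min_{p\in\mathcal P}g_p(i),\qquad
 \Delta=\|f\|_1/R^{j+1}.
\]
Fix $i$, and let $m$ attain the minimum in \eqref{eq:invariant}. An index
$i'\ne i$ counted in $f_m(i)$ is counted in $f_{mp}(i)$ only if $p$ divides
the nonzero integer $(i'-i)/m$. At most $\log n$ primes do so. Hence the
nonnegative errors $g_p(i)-f(i)$ have average at most $\Delta/4$ over
$\mathcal P$. In particular, $f(i)\le g_*(i)\le f(i)+\Delta/4$.

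Say that $p$ \emph{serves} $i$ if $g_p(i)\le g_*(i)+\Delta/2$. The
algorithm can test this condition, and it implies $g_p(i)\le f(i)+\Delta$.
By Markov's inequality, every index is served by at least half of the
primes. So some prime serves at least half of any given set of indices.
Greedy selection finds at most $1+\log n$ primes that together serve all
indices. Let $\mathcal M_{j+1}$ consist of their products with the members
of $\mathcal M_j$. This maintains \eqref{eq:invariant}.

Stop at $j=\ceil{\log_RD}=O(\sqrt{\log n})$, and return the left side of
\eqref{eq:invariant}. Then $|\mathcal M_j|\le(1+\log n)^j=n^{o(1)}$, and
$|\mathcal P|=n^{o(1)}$. These two bounds give the number of requests and
the time. All primes in $\mathcal P$ are $O(R\log^2n)$, and $R^j\le RD$.
Every modulus is thus at most $RD(\log n)^{O(j)}=Dn^{o(1)}$.
\end{proof}

\begin{proposition}
\label{prop:det}
Let $x,y,s$ be as in Proposition~\ref{prop:random}, and let
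$N^{-O(1)}\le\theta\le1$. One can deterministically estimate all
coefficients of $x\cc y$ with additive error $\theta s$. This takes
$\softO(1)$ colored convolutions of length and size $O(N)$ and volume
$\softO(N/\theta)$, and $\softO(N)$ additional time.
\end{proposition}
\begin{proof}
For each power of two $b\le s$, consider the colors that have at least $b$
and fewer than $2b$ entries in $x$. There are at most $s/b$ such colors.
Their contribution $f$ to $x\cc y$ is nonnegative and has $\|f\|_1\le2bs$.
Apply Lemma~\ref{lem:folds} to $f$ with $n=4N$ and
$D=2b(1+\log s)/\theta$. The errors for all values of $b$ add up to at
most $\theta s$.

To supply a fold $f_m$, reduce the input positions modulo $m$, compute the
colored convolution, and reduce the output positions modulo $m$. This
convolution has size at most $s$ and length $\min\{m,2N\}$. Its volume is
at most $(s/b)\,m=\softO(s/\theta)$.
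\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Karloff's deterministic algorithm~\cite{Kar93} computes values
$S[i]\le S'[i]\le2S[i]$ in $\softO(N)$ time. As in~\cite{Uzn26c}, we use
them to group the shifts by scale. A shift with $S'[i]=0$ has distance
zero. Every other shift lies in one of the $O(\log N)$ sets
$J_k=\{i:k/2<S'[i]\le k\}$, where $k$ is a power of two. On $J_k$ we have
$k/4<S[i]\le k$.

Apply Lemma~\ref{lem:marking} to $J_k$. Define binary arrays by setting
$x_{P[j]}(N-1-j)=1$ for $j\in M_P$ and $y_{T[j]}(j)=1$ for $j\in M_T$. Then
\[
 S[i]=b_i-(x\cc y)(N-1+i)\qquad(i\in J_k).
\]
Both arrays have size at most $s$, for some $s\le2N$ with
$s=O(k\log^2N)$. For a suitable $\theta=\Theta(\eps/\log^2N)$, an additive
error of $\theta s$ is at most $\eps k/4<\eps S[i]$.

For (i), Proposition~\ref{prop:random} achieves this error with
$B=O(1+\theta^{-2}\log N/N)=\softO(K)$. A union bound over the scales gives
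the success probability. For (ii), use Proposition~\ref{prop:det}. In both
cases we need $\softO(1)$ colored convolutions of length and size $O(N)$
and volume $\softO(NK)$. Lemma~\ref{lem:packing} turns them into
$K$-calls.
\end{proof}

\section{Exact distances over a small alphabet}
\label{sec:exact}

Fix $0<\eta\le1/400$ and an integer $t\ge2/\eta$. Let $Q$ be the product
of the first $t$ odd primes. Each of them is at most $t^2$, and
$t^{t/2}\le Q\le t^{2t}$. Let $\F$ be a prime field with a given primitive
$4Q$-th root of unity. By the Chinese remainder theorem, the Fourier matrix
$F$ of $\Z_Q^g$ over $\F$ is a Kronecker product of $m=gt$ Fourier matrices
of prime order. Its order $q=Q^g$ satisfies
\begin{equation}
 t^{m/2}\le q\le t^{2m}.
 \label{eq:order}
\end{equation}

The rank saving in the next lemma decreases only logarithmically with $t$.
The cost of avoiding carries will decrease like $1/t$, so a large $t$ makes
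that cost negligible.

\begin{lemma}
\label{lem:rigidity}
Put $\rho=\eta^2/\ln t$. In $O(q^3)$ field operations one can write
$F=G+VW$, where every column of $G$ has at most $q^{96\eta}$ nonzero
entries and $V$ has at most $16q^{1-\rho}$ columns.
\end{lemma}
\begin{proof}
Call a matrix a \emph{shear} if it has the form $I+B$, where $B$ is
supported on $R\times R^{\mathsf c}$ for some index set $R$. The inverse
$I-B$ is again a shear.

Let $A$ be a diagonalizable matrix with at most two eigenvalues, and let
$X,Y$ be its eigenspaces, where $Y$ may be zero. Choose a set $R$ of
coordinates onto which $X$ projects bijectively. Splitting vectors along
$R$ and $R^{\mathsf c}$, we have $X=\{(v,Bv)\}$ for some $B$. The shear
$(v,w)\mapsto(v,w-Bv)$ maps $X$ onto $\F^R$. It maps $Y$ onto a complement
of $\F^R$, which has the form $\{(B'w,w)\}$. The shear
$(v,w)\mapsto(v-B'w,w)$ fixes $\F^R$ and maps this complement onto
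$\F^{R^{\mathsf c}}$. Thus $A$ is a diagonal matrix with two shears on each
side.

The Fourier matrix $F_p$ of a prime $p\mid Q$ satisfies $F_p^4=p^2I$. The
field contains a square root $\iota$ of $-1$ and the quadratic Gauss sum
$\beta$, for which $\beta^4=p^2$. Hence $F_p$ is diagonalizable, with
eigenvalues in $\{\beta,-\beta\}\cdot\{1,\iota\}$. It is therefore a
product of two matrices of the kind just considered. Taking Kronecker
products, we write $F$ as a product of two diagonal matrices and eight
matrices that are each a Kronecker product of $m$ shears.

Let $H$ be one of these eight matrices, and let $R_1,\ldots,R_m$ be the
index sets of its shears. Give an index $z=(z_1,\ldots,z_m)$ the weight
$w(z)=|\{i:z_i\in R_i\}|$, and let $\bar w$ be the average weight. If
$H[z,z']\ne0$, then each coordinate with $z_i\ne z'_i$ has $z_i\in R_i$ and
$z'_i\notin R_i$. So $z$ and $z'$ differ in exactly $w(z)-w(z')$
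coordinates.

Set to zero the rows of weight above $\bar w+\eta m$ and the columns of
weight below $\bar w-\eta m$. By Hoeffding's inequality and
\eqref{eq:order}, this changes $H$ by a matrix of rank at most
$2qe^{-2\eta^2m}\le2q^{1-\rho}$. The two indices of a remaining entry
differ in at most $2\eta m$ coordinates. The number of remaining entries
in a column is thus at most
\[
 \sum_{j\le2\eta m}\binom mj t^{2j}
 \le\Bigl(\frac{e}{2\eta}\Bigr)^{2\eta m}t^{4\eta m}
 \le t^{6\eta m}\le q^{12\eta}.
\]

Make this replacement in all eight matrices, one at a time, and let $G$ be
the resulting product. Its columns have at most $(q^{12\eta})^8$ nonzero
entries, and $F-G$ has rank at most $16q^{1-\rho}$. Gaussian elimination
gives $V$ and $W$.
\end{proof}

The remaining argument is the scheme of~\cite[Section~4.1]{FJPU26}, applied
to this decomposition. We give it in full to track the exponent.

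\begin{proof}[Proof of Theorem~\ref{thm:exact}]
For a large absolute constant $C$, choose
\[
 \eta=\frac\kappa{400},\qquad t=\ceil{C\kappa^{-6}},\qquad
 \rho=\frac{\eta^2}{\ln t},\qquad \ell=\ceil{2/\rho},\qquad
 k=\ceil{4\ell/\kappa}.
\]
Then $\rho/k=\Theta(\kappa^5/\ln^2t)$, with absolute constants. Since
$t/\ln^2t=\Omega(t^{5/6})$, we can fix $C$ so that $t\ge2/\eta$ and
\begin{equation}
 1/t\le\rho/(4k).
 \label{eq:carries}
\end{equation}
For large $N$, there is a prime in $(N,2N]$ that is congruent to $1$ modulo
the constant $4Q$. Sieving and exhaustive search find this prime and a
primitive $4Q$-th root of unity in $\softO(N)$ time. The numbers of matches
are at most $N$, so it is enough to compute them in this field.

Write the positions in base $b=(Q+1)/2$ with $gk$ digits, where $g$ is
least with $b^{gk}\ge2N$. The sum of two digits is less than $Q$. Hence a
convolution over $\Z_Q^{gk}$ determines the integer convolution: we add up
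the coefficients whose digit vectors represent the same integer. Put
$q=Q^g$ and $M=q^k$. Since $b^{gk}=O(N)$ and $b\ge2^t$,
\begin{equation}
 N\le M\le(2b)^{gk}=O(N^{1+1/t}).
 \label{eq:group}
\end{equation}
In particular $M\le N^2$, which gives
\begin{equation}
 q^{2\ell}\le N^\kappa,\qquad M^{96\eta}\le N^{\kappa/2}.
 \label{eq:small}
\end{equation}

Let $x_c,y_c\in\F^M$ be the indicator vectors of the letter $c$ in the
reversed pattern and in the text. They have $3N$ nonzero entries in total.
It suffices to compute the sum of pointwise products
\begin{equation}
 \sum_c(F^{\otimes k}x_c)\odot(F^{\otimes k}y_c)
 \label{eq:products}
\end{equation}
and apply one inverse transform. Transforms take near-linear time, because
$F$ is a Kronecker product of matrices of constant order.

Take $F=G+VW$ from Lemma~\ref{lem:rigidity}. After padding with zeros, $V$
has $r=\floor{16q^{1-\rho}}\le q$ columns. Telescoping gives
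$F^{\otimes k}=E_0+\cdots+E_k$, where
\[
 E_0=G^{\otimes k},\qquad
 E_i=F^{\otimes(i-1)}\otimes VW\otimes G^{\otimes(k-i)}\quad(1\le i\le k).
\]
This splits \eqref{eq:products} into the $(k+1)^2=O(1)$ sums
$\sum_c(E_ix_c)\odot(E_jy_c)$.

By \eqref{eq:small}, all vectors $E_0x_c$ and $E_0y_c$ together have
$O(N^{1+\kappa/2})$ nonzero entries, and we list them. For $i\ge1$ we
compute only the shorter vectors
\[
 x_c^{(i)}=\bigl(F^{\otimes(i-1)}\otimes W\otimes G^{\otimes(k-i)}\bigr)x_c
\]
of length $Mr/q$, and likewise $y_c^{(i)}$. To do so, we apply $W$ and the
copies of $G$ to each input entry separately, and then transform the first
$i-1$ blocks. The total time is $\softO(N^{1+\kappa/2}q+N^\kappa Mr/q)$.
Every entry of $E_ix_c$ is a known linear combination of $r$ entries of
$x_c^{(i)}$, and the same holds for $y_c$. The sums with $i=0$ or $j=0$ can
thus be evaluated on the listed entries in time
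$\softO(N^{1+\kappa/2}q)$.

Now let $i,j\ge1$. Choose a set of two blocks that contains $i$ and $j$.
Fixing the indices in the other $k-2$ blocks defines one of $M/q^2$
\emph{slices}. In a slice, $x_c^{(i)}$ and $y_c^{(j)}$ have $qr$ entries
each. One matrix product of shape $qr\times(K+2)\times qr$ gives all
pairwise products of these entries, summed over $c$. Each of the $q^2$
outputs in the slice is a known linear combination of $r^2$ of these sums.
Over all slices, forming these combinations takes time $O(Mq^2)$.

Cut the inner dimension into pieces of length $(qr)^\ell$, which is at most
$N^\kappa$ by \eqref{eq:small}. We use \eqref{eq:matrix} with exponent
slack $1/(4\ell)$. The resulting algorithm recursively applies a fixed
bilinear identity with rational coefficients, so it is valid modulo every
sufficiently large prime. Each piece takes $O((qr)^{1+\ell+1/(2\ell)})$
operations. Since $qr\le q^2$ and $1/\ell\le\rho/2$, all slices together
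take time
\[
 O\Bigl(\frac M{q^2}\cdot N^\kappa\cdot qr\cdot q^{1/\ell}\Bigr)
 =O\bigl(N^\kappa Mq^{-\rho/2}\bigr)
 =O\bigl(N^{1+\kappa-\rho/(4k)}\bigr).
\]
The last step uses $q\ge N^{1/k}$, \eqref{eq:carries}, and
\eqref{eq:group}. This bound also covers the term $N^\kappa Mr/q$. The
remaining terms $N^{1+\kappa/2}q$, $Mq^2$, and $q^3$ are
$O(N^{1+3\kappa/4})$, and hence smaller. Finally,
$\ln t=O(\log(2/\kappa))$, so $\rho/(4k)\ge\delta(\kappa)$ when $c_0$ is a
small enough absolute constant.
\end{proof}

\section*{AI disclosure}

The new results and the text of this paper were produced by an AI model,
Claude.

\begingroup
\small
\begin{thebibliography}{CGKKP20}

\bibitem[Abr87]{Abr87}
Karl~R. Abrahamson.
\newblock Generalized string matching.
\newblock {\em SIAM Journal on Computing}, 16(6):1039--1051, 1987.

\bibitem[Alm21]{Alm21}
Josh Alman.
\newblock Kronecker products, low-depth circuits, and matrix rigidity.
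\newblock In {\em STOC}, 2021.

\bibitem[AW17]{AW17}
Josh Alman and Ryan Williams.
\newblock Probabilistic rank and matrix rigidity.
\newblock In {\em STOC}, 2017.

\bibitem[CGKKP20]{CGKKP20}
Timothy~M. Chan, Shay Golan, Tomasz Kociumaka, Tsvi Kopelowitz, and Ely Porat.
\newblock Approximating text-to-pattern {Hamming} distances.
\newblock In {\em STOC}, 2020.

\bibitem[CJVX23]{CJVX23}
Timothy~M. Chan, Ce~Jin, Virginia Vassilevska~Williams, and Yinzhan Xu.
\newblock Faster algorithms for text-to-pattern {Hamming} distances.
\newblock In {\em FOCS}, pages 2188--2203, 2023.

\bibitem[CM05]{CM05}
Graham Cormode and S.~Muthukrishnan.
\newblock An improved data stream summary: The count-min sketch and its
  applications.
\newblock {\em Journal of Algorithms}, 55(1):58--75, 2005.

\bibitem[DL20]{DL20}
Zeev Dvir and Allen Liu.
\newblock Fourier and circulant matrices are not rigid.
\newblock {\em Theory of Computing}, 16, 2020.

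\bibitem[FJPU26]{FJPU26}
Nick Fischer, Ce~Jin, Adam Polak, and Przemys{\l}aw Uzna\'nski.
\newblock Text-to-pattern {Hamming} distances in time $O(n^{3/2-\epsilon})$,
  2026.
\newblock \url{https://arxiv.org/abs/2612.33667}.

\bibitem[FJX25]{FJX25}
Nick Fischer, Ce~Jin, and Yinzhan Xu.
\newblock New applications of {3SUM}-counting in fine-grained complexity and
  pattern matching.
\newblock In {\em SODA}, 2025.

\bibitem[FKN26]{FKN26}
Nick Fischer, Yael Kirkpatrick, and Vasileios Nakos.
\newblock Faster approximate text-to-pattern {Hamming} distances via
  near-optimal sumset estimation, 2026.
\newblock \url{https://arxiv.org/abs/2611.05725}.

\bibitem[FKP24]{FKP24}
Nick Fischer, Piotr Kaliciak, and Adam Polak.
\newblock Deterministic {3SUM}-hardness.
\newblock In {\em ITCS}, 2024.

\bibitem[FP74]{FP74}
Michael~J. Fischer and Michael~S. Paterson.
\newblock String matching and other products.
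\newblock In {\em Complexity of Computation}, pages 113--125. American
  Mathematical Society, 1974.

\bibitem[Gil08]{Gil08}
Michael~B. Giles.
\newblock Multilevel {Monte Carlo} path simulation.
\newblock {\em Operations Research}, 56(3):607--617, 2008.

\bibitem[GU18]{GU18}
Pawe{\l} Gawrychowski and Przemys{\l}aw Uzna\'nski.
\newblock Towards unified approximate pattern matching for {Hamming} and
  {$L_1$} distance.
\newblock In {\em ICALP}, pages 62:1--62:13, 2018.

\bibitem[Kar93]{Kar93}
Howard Karloff.
\newblock Fast algorithms for approximately counting mismatches.
\newblock {\em Information Processing Letters}, 48(2):53--60, 1993.

\bibitem[Kiv21]{Kiv21}
Bohdan Kivva.
\newblock Improved upper bounds for the rigidity of {Kronecker} products.
\newblock In {\em MFCS}, 2021.

\bibitem[KP15]{KP15}
Tsvi Kopelowitz and Ely Porat.
\newblock Breaking the variance: Approximating the {Hamming} distance in
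  $1/\epsilon$ time per alignment.
\newblock In {\em FOCS}, pages 601--613, 2015.

\bibitem[KP18]{KP18}
Tsvi Kopelowitz and Ely Porat.
\newblock A simple algorithm for approximating the text-to-pattern {Hamming}
  distance.
\newblock In {\em SOSA}, pages 10:1--10:5, 2018.

\bibitem[Urs23]{Urs23}
John Urschel.
\newblock Representing the special linear group with block unitriangular
  matrices.
\newblock {\em Combinatorial Theory}, 3, 2023.

\bibitem[Uzn26a]{Uzn26a}
Przemys{\l}aw Uzna\'nski.
\newblock Rectangular matrix multiplication from polynomial products, 2026.
\newblock \url{https://arxiv.org/abs/2610.10494}.

\bibitem[Uzn26b]{Uzn26b}
Przemys{\l}aw Uzna\'nski.
\newblock Approximate {Hamming} convolution via rectangular matrix
  multiplication, 2026.
\newblock \url{https://arxiv.org/abs/2611.07622}.

\bibitem[Uzn26c]{Uzn26c}
Przemys{\l}aw Uzna\'nski.
\newblock Approximating text-to-pattern {Hamming} distances via sparse colored
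  convolution, 2026.
\newblock \url{https://arxiv.org/abs/2612.08411}.

\end{thebibliography}
\endgroup
\end{document}
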